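\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\then}{\mathbin{;}}
\newcommand{\id}{\mathit{id}}
\newcommand{\PROP}{\mathsf{PROP}}
\newcommand{\nPROP}{\mathsf{nPROP}}
\newcommand{\mPROP}{\mathsf{mPROP}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\nProp}{\mathsf{nProp}}
\newcommand{\NOM}{\mathsf{NOM}}
\newcommand{\ORD}{\mathsf{ORD}}
\newcommand{\Nmt}{\mathsf{Nmt}}
\newcommand{\Smt}{\mathsf{Smt}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Nam}{\mathrm{Nam}}
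\newcommand{\nom}{\operatorname{nom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\va}{\boldsymbol a}
\newcommand{\vb}{\boldsymbol b}
\newcommand{\vc}{\boldsymbol c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}[3]{[#1\rangle\,#2\,\langle#3]}
\newcommand{\dia}[3]{\langle#1]\,#2\,[#3\rangle}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}

\title{Ordinary and Nominal PROPs as Two Parts of One Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balco and Kurz proved that the categories of PROPs and of nominal PROPs are
equivalent, and that completeness transfers between symmetric and nominal
monoidal theories. We give a short, self-contained proof of these results.
Numbered and named wires are placed in a single category, in which a list of
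names is an isomorphism. One lemma shows that either kind of wire determines
this category. A theory and its translation then have the same models, and
completeness transfers by the Yoneda lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

This paper gives a short proof that it makes no difference whether the wires of
a string diagram are numbered or named. Numbered wires are described by PROPs,
whose tensor is total and symmetric. Named wires are described by the nominal
PROPs of Balco and Kurz~\cite{BK19,BK23}, whose tensor is partial and
commutative. Their main theorem says that the two notions form equivalent
categories, and that translating a complete calculus of either kind gives a
complete calculus of the other.

The following picture shows the idea. A diagram $f:n\to m$ becomes a nominal
diagram when we label its inputs by a list $\va$ of names and its outputs by a
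list $\vb$.
\[
\xymatrix@C=14ex@R=5ex{
\{1,\dots,n\}\ar[r]^{f}\ar[d]_{\va} & \{1,\dots,m\}\ar[d]^{\vb}\\
\{a_1,\dots,a_n\}\ar[r]_{\bx{\va}{f}{\vb}} & \{b_1,\dots,b_m\}
}
\]
In~\cite{BK23} the two rows lie in different categories. The lower arrow is a
formal symbol governed by five equation schemes, and six more govern the passage
back. We work instead in a \emph{mixed PROP}, which has both numbers and sets of
names as objects. There the picture is a commuting square, and
$\bx{\va}{f}{\vb}$ is the composite $\va^{-1}\then f\then\vb$.

Ordinary, nominal and mixed PROPs turn out to satisfy the same four axioms. In
particular, commutativity of the nominal tensor is naturality of a symmetry that
happens to be the identity. We can therefore prove in one argument
(Lemma~\ref{lem:ext}) that both restriction functors in
\[
\PROP\longleftarrow\mPROP\longrightarrow\nPROP
\]
are equivalences. Moreover, ordinary and nominal terms can be evaluated in the
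same mixed PROP, where the translations between them are conjugations by lists.
Hence we never need to translate a derivation.

The main results are the equivalence (Theorem~\ref{thm:equiv}) and the transfer
of presentations and of completeness in both directions
(Theorem~\ref{thm:transfer}). The statements are due to Balco and Kurz; our
contribution is the proof, which uses none of their lemmas. Besides elementary
category theory it needs only Mac Lane's coherence theorem, recalled in
Section~\ref{sec:props}.

\section{Related Work}

We first compare with the existing proof and then credit the ideas on which ours
is built.

\medskip\noindent\textbf{Nominal PROPs.}
The equivalence appeared in~\cite{BK19} and was extended to theories
in~\cite[Section~6]{BK23}, with several verifications deferred to Balco's
thesis~\cite{Bal20}. We know of no other proof. That argument builds two
functors by generators and relations and constructs a natural isomorphism for
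each composite. For theories it sets up two pairs of maps between term algebras,
checks that all four respect provable equality, and shows that each pair is
inverse. Here Lemma~\ref{lem:ext} replaces the first part, and a comparison of
models replaces the second. We take the definitions, the bracket notation and
the translations of terms from~\cite{BK23}, where the reading of a box as a
composite of three maps is already given as intuition and made precise for the
PROP of functions.

\medskip\noindent\textbf{Labels and transport of structure.}
A commutative partial product of labelled diagrams goes back to
Penrose~\cite{Pen71}. Kissinger~\cite{Kis13} constructs a traced symmetric
monoidal category from such a system of tensors. Passing between finite ordinals
and arbitrary finite sets by transport along bijections is a standard technique
for species~\cite{Joy81} and operads~\cite[Section~II.1.7]{MSS02}; see
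also~\cite{CO17,Mar25}. Lemma~\ref{lem:ext} is an argument of this kind.
Exhibiting an equivalence by a span of surjective equivalences is also a
familiar device~\cite{Lei25}. What we add is the choice of the middle category,
which makes the two directions one argument and gives the two calculi a common
semantics.

\section{Preliminaries}

We recall the structures that the theorem is about. Composition is written in
diagrammatic order, and the \emph{ordinal} $n$ is the set $\{1,\dots,n\}$. A
category whose objects are finite sets \emph{contains the bijections} if it is
equipped with an identity-on-objects functor, not necessarily faithful, from the
groupoid of all bijections between its objects. We use the same letter for a
bijection and its image.

\subsection{PROPs and symmetric monoidal theories}\label{sec:props}

A \emph{PROP}~\cite{Mac65} is a strict symmetric monoidal category whose objects
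are the ordinals and whose tensor $\oplus$ is addition on objects. The category
$\PROP$ has as morphisms the strict symmetric monoidal functors that are the
identity on objects. We use the coherence theorem~\cite[Section~XI.1]{Mac98} in
the following form: \emph{the permutations, with block sum as tensor and block
swap as symmetry, form the initial PROP.} So every PROP contains the bijections,
and morphisms preserve them.

A \emph{signature} $\Sigma$ is a set of generators $\gamma:n\to m$. Ordinary
terms are built from generators, $\id_0$, $\id_1$ and $\sigma:2\to2$ using
$\then$ and $\oplus$. A \emph{symmetric monoidal theory} (SMT) is a pair
$(\Sigma,E)$, where $E$ is a set of equations between terms of the same type. It
presents the PROP $\Prop(\Sigma,E)$ of terms modulo $E$ and the laws of strict
symmetric monoidal categories. By induction on terms, a morphism out of this
PROP is the same as an assignment of arrows to generators that satisfies $E$.

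\subsection{Nominal PROPs and nominal monoidal theories}

Fix a countably infinite set of \emph{names}, none of which is a number. A
\emph{name set} is a finite set of names. A permutation $\pi$ of names, always
assumed to move only finitely many, restricts to a bijection $\pi_A:A\to\pi A$
for each name set $A$.

\begin{defi}[{\cite[Section~5.3]{BK23}}]
A \emph{nominal PROP} is a category whose objects are the name sets and which
contains the bijections, together with a tensor
$f\uplus f':A\cup A'\to B\cup B'$ of $f:A\to B$ and $f':A'\to B'$, defined when
$A\cap A'=B\cap B'=\varnothing$. The tensor is associative and commutative with
unit $\id_\varnothing$, preserves identities, satisfies
$(f\uplus f')\then(g\uplus g')=(f\then g)\uplus(f'\then g')$ whenever the left
side is defined, and is equivariant for the action
\[
\pi\cdot f=\pi_A^{-1}\then f\then\pi_B .
\]
Morphisms in $\nPROP$ are functors that fix objects and bijections and preserve
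$\uplus$.
\end{defi}

This is the explicit form of the definition by internal monoidal categories in
nominal sets. Note that $A\cup B$ supports $f:A\to B$, and that composition and
morphisms are automatically equivariant.

\begin{notation}
Lists of names have no repetitions. We identify a list $\va=[a_1,\dots,a_n]$
with the bijection $i\mapsto a_i$ from $n$ to its set of entries. We write
\[
[\va|\vb]=\va^{-1}\then\vb,\qquad\langle\va|\va'\rangle=\va\then\va'^{-1}
\]
for lists $\va,\vb$ of the same length and lists $\va,\va'$ with the same
entries.
\end{notation}

Nominal terms over $\Sigma$ are built from $\id_\varnothing$, $\id_a$,
$\delta_{ab}:\{a\}\to\{b\}$ and $\bx{\va}{\gamma}{\vb}:A\to B$, where
$\gamma:n\to m$ is a generator and $\va:n\to A$, $\vb:m\to B$ are lists. The
operations are $\then$, $\uplus$, and the formation of $\tau t:\tau A\to\tau B$
from $t:A\to B$ and a transposition $\tau$. We abbreviate
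$\biguplus_{a\in A}\id_a$ to $\id_A$. The \emph{structural equations}
of~\cite[Section~5.1]{BK23} are the well-typed instances of the following.
\begin{enumerate}
\item[(a)] The category laws, the commutative monoid laws for $\uplus$, and
interchange.
\item[(b)] $\delta_{aa}=\id_a$ and $\delta_{ab}\then\delta_{bc}=\delta_{ac}$.
\item[(c)] Transpositions obey the laws of a permutation action, distribute over
$\then$ and $\uplus$, and act on the basic terms by acting on their names.
\item[(d)] $(\delta_{xa_i}\uplus\id)\then\bx{\va}{\gamma}{\vb}
=\bx{\va'}{\gamma}{\vb}$, where $\va'$ is $\va$ with $a_i$ replaced by $x$, and\\
$\bx{\va}{\gamma}{\vb}\then(\id\uplus\delta_{b_ix})=\bx{\va}{\gamma}{\vb'}$,
where $\vb'$ is $\vb$ with $b_i$ replaced by $x$.
\end{enumerate}
A \emph{nominal monoidal theory} (NMT) is a pair $(\Sigma,E)$, where $E$ is a
set of equations between nominal terms of the same type, closed under permuting
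names. It presents $\nProp(\Sigma,E)$, the quotient of the terms by the
congruence generated by $E$ and (a)--(d).

A theory of either kind is \emph{complete} for a PROP or nominal PROP if what it
presents is isomorphic to it. As in~\cite{BK23}, this includes soundness.

\section{Mixed PROPs}

In this section we give one definition that covers ordinary and nominal PROPs,
and prove the lemma on which the paper rests.

\subsection{Interfaces}

Let $\Ord$ be the set of ordinals and $\Nam$ the set of name sets. An
\emph{interface} is a member of $\Ord\cup\Nam$. The sum $X+X'$ is defined in two
cases: for ordinals it is addition, and for disjoint name sets it is union. The
empty set is the only interface of both kinds, and it is a unit under both
readings.

In either case $X+X'$ is a coproduct of sets, with the evident injections. So we
have a canonical bijection $\sigma=\sigma_{X,X'}:X+X'\to X'+X$. Bijections
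$u:X\to Y$ and $u':X'\to Y'$ have a sum $u+u':X+X'\to Y+Y'$ whenever both sums
of interfaces exist.

\begin{exa}
Between ordinals, $u+u'$ is the block sum and $\sigma$ is the block swap.
Between name sets, $u+u'$ is the union and $\sigma$ is the identity. For lists,
which go from ordinals to name sets, $\va+\va'$ is concatenation.
\end{exa}

Evaluating on each summand shows that, wherever both sides are defined,
\begin{equation}\label{eq:sum}
\begin{gathered}
\id+\id=\id,\qquad (u+u')\then(v+v')=(u\then v)+(u'\then v'),\\
(u+u')+u''=u+(u'+u''),\qquad u+\id_\varnothing=u=\id_\varnothing+u,\\
(u+u')\then\sigma=\sigma\then(u'+u).
\end{gathered}
\end{equation}

\subsection{One definition for three kinds of PROP}

\begin{defi}
Let $W$ be $\Ord$, $\Nam$ or $\Ord\cup\Nam$. A \emph{$W$-PROP} is a category
with set of objects $W$ that contains the bijections, together with an arrow
$f\otimes f':X+X'\to Y+Y'$ for all $f:X\to Y$ and $f':X'\to Y'$ for which the
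two sums exist. Wherever both sides are defined, we require
\begin{align}
w\otimes w'&=w+w'\quad\text{for bijections }w,w',\tag{P1}\\
(f\otimes f')\then(g\otimes g')&=(f\then g)\otimes(f'\then g'),\tag{P2}\\
(f\otimes f')\otimes f''&=f\otimes(f'\otimes f''),\qquad
f\otimes\id_\varnothing=f=\id_\varnothing\otimes f,\tag{P3}\\
(f\otimes f')\then\sigma&=\sigma\then(f'\otimes f).\tag{P4}
\end{align}
Morphisms are functors that fix objects and bijections and preserve $\otimes$.
For $W=\Ord\cup\Nam$ we speak of \emph{mixed PROPs} and write $\mPROP$ for their
category.
\end{defi}

\begin{exa}\label{exa:rel}
Interfaces and relations form a mixed PROP, with disjoint union of relations as
tensor. So do interfaces with partial functions, functions, surjections,
injections or bijections.
\end{exa}

\begin{prop}\label{prop:same}
The category of $\Ord$-PROPs is $\PROP$, and that of $\Nam$-PROPs is $\nPROP$.
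\end{prop}

\begin{proof}
A PROP satisfies (P1) by coherence and (P2)--(P4) by definition. Conversely,
(P1)--(P3) make an $\Ord$-PROP strict monoidal, (P4) makes $\sigma$ natural, and
the other axioms of a symmetry are equations between permutations. The morphisms
agree, again by coherence.

For name sets, $\sigma=\id$ and (P4) is commutativity. It remains to compare
(P1) with equivariance. Since $\pi_{A+A'}=\pi_A+\pi_{A'}$, axioms (P1) and (P2)
imply equivariance. Conversely, consider bijections $w,w'$ with domains $B,B'$
in a nominal PROP, such that $w+w'$ exists. Choose bijections $f:A\to B$ and
$f':A'\to B'$ from disjoint sets of fresh names, and a permutation $\pi$ that
extends $w+w'$ and fixes $A\cup A'$ pointwise. Equivariance and interchange give
\[
(f\uplus f')\then(w+w')=(f\then w)\uplus(f'\then w')=(f\uplus f')\then(w\uplus w').
\]
As $f\uplus f'$ has the inverse $f^{-1}\uplus f'^{-1}$, we get (P1).
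\end{proof}

A mixed PROP $\cC$ thus restricts to a PROP $\cC_{\Ord}$ and a nominal PROP
$\cC_{\Nam}$, namely its full subcategories on ordinals and on name sets.

\subsection{The extension lemma}

Let $W$ be $\Ord$ or $\Nam$. A \emph{chart} for an interface $X$ is a bijection
$u:\bar X\to X$ with $\bar X\in W$. Any finite sequence of interfaces has charts
whose domains can be added: ordinals can always be added, and name sets can be
chosen pairwise disjoint. We always choose charts in this way, and if $u,u'$ are
the charts for $X,X'$, we give $X+X'$ the chart $u+u'$.

Given charts $u$ for $X$ and $v$ for $Y$, put
\[
\bar f=u\then f\then v^{-1}\qquad\text{for }f:X\to Y.
\]
In any category on interfaces that contains the bijections, $f\mapsto\bar f$ is
a bijection of hom-sets and respects composition. Any other charts for $X$ and
$Y$ have the form $p\then u$ and $q\then v$, with $p,q$ bijections between
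members of $W$, and they change $\bar f$ into $p\then\bar f\then q^{-1}$. In a
mixed PROP, (P1) and (P2) give
\begin{equation}\label{eq:bar}
\overline{f\otimes f'}=\bar f\otimes\bar f'.
\end{equation}

\begin{lem}\label{lem:ext}
For $W=\Ord$ and for $W=\Nam$, the restriction functor $\cC\mapsto\cC_W$ from
mixed PROPs to $W$-PROPs is surjective on objects, full and faithful.
\end{lem}

\begin{proof}
Let $\cS$ be a $W$-PROP. We extend it to a mixed PROP $\cC$.

\emph{The category.} Fix a chart $e_X:X_0\to X$ for every interface, taking the
identity when $X\in W$. Let $\cC(X,Y)=\cS(X_0,Y_0)$, with composition as in
$\cS$, and interpret a bijection $w:X\to Y$ as $e_X\then w\then e_Y^{-1}$. Then
$\cC$ contains the bijections, and its full subcategory on $W$ is $\cS$.

\emph{The tensor.} Given $f$ and $f'$, choose charts and define $f\otimes f'$
by~\eqref{eq:bar}, whose right side is computed in $\cS$. Suppose that we change
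the charts for the domains by $p,p'$ and those for the codomains by $q,q'$. Then
each side of~\eqref{eq:bar} is precomposed with $p+p'$ and postcomposed with
$(q+q')^{-1}$: the left side by~\eqref{eq:sum}, and the right side by (P1) and
(P2) in $\cS$. Hence~\eqref{eq:bar} holds for every choice of charts. Identity
charts show that the new tensor extends that of $\cS$.

\emph{The axioms.} Write one of (P1)--(P4) with variables $X,X',Y,Y',\dots$ for
the interfaces, and choose a chart for each variable. The bar respects
composition and, by~\eqref{eq:bar}, the tensor. By~\eqref{eq:sum} we also have
\[
\overline{w+w'}=\bar w+\bar w',\qquad
\overline{\sigma_{X,X'}}=\sigma_{\bar X,\bar X'},\qquad
\overline{\id_\varnothing}=\id_\varnothing,
\]
and the two sides of each equation in (P3) receive the same charts. So the bar
turns the instance of the axiom into an instance of the same axiom in $\cS$,
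which holds. Since the bar is injective, the original instance holds.

\emph{Morphisms.} Let $\cC,\cD$ be mixed PROPs and $F:\cC_W\to\cD_W$ a morphism.
An extension $G:\cC\to\cD$ fixes bijections, so it must satisfy
\[
\overline{Gf}=F\bar f .
\]
This determines $G$. Taken as a definition, it is independent of the charts,
because $F(p\then\bar f\then q^{-1})=p\then F\bar f\then q^{-1}$. In particular
$G$ extends $F$. It preserves bijections, composition and the tensor because $F$
and the bar do. For instance,
\[
\overline{G(f\otimes f')}=F(\bar f\otimes\bar f')=F\bar f\otimes F\bar f'
=\overline{Gf\otimes Gf'}.\qedhere
\]
\end{proof}

\section{Equivalence and Transfer of Completeness}

Section~\ref{sec:equiv} reads off the equivalence of the two categories.
Section~\ref{sec:models} describes what a theory presents in terms of its
models, Section~\ref{sec:trans} shows that translation leaves the models
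unchanged, and Section~\ref{sec:compl} transfers completeness.

\subsection{Equivalence of PROPs and nominal PROPs}\label{sec:equiv}

For a PROP or nominal PROP $\cP$, let $\widehat\cP$ be the mixed PROP
constructed in Lemma~\ref{lem:ext}. By that lemma and
Proposition~\ref{prop:same}, $\cP\mapsto\widehat\cP$ is in both cases an
equivalence of categories, inverse to restriction. Composing equivalences, we
obtain the first main result.

\begin{thm}\label{thm:equiv}
The functors $\NOM(\cS)=\widehat\cS_{\Nam}$ and $\ORD(\cT)=\widehat\cT_{\Ord}$
form an equivalence between $\PROP$ and $\nPROP$. For every mixed PROP $\cC$ we
have $\NOM(\cC_{\Ord})\cong\cC_{\Nam}$ and $\ORD(\cC_{\Nam})\cong\cC_{\Ord}$.
\qed
\end{thm}

These functors are naturally isomorphic to those of the same names
in~\cite{BK23}. We do not need this fact, but prove it in
Appendix~\ref{app:compare}.

\subsection{Models of theories}\label{sec:models}

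An \emph{interpretation} $I$ of $\Sigma$ in a mixed PROP $\cC$ assigns an arrow
$I\gamma\in\cC(n,m)$ to each generator $\gamma:n\to m$. It gives each ordinary
term $f$ a value $\sem f$ in $\cC_{\Ord}$ in the usual way. It also gives each
nominal term a value in $\cC_{\Nam}$. We read $\id$, $\then$ and $\uplus$ as the
operations of $\cC$, read $\delta_{ab}$ as the bijection $\{a\}\to\{b\}$, and
put
\[
\sem{\bx{\va}{\gamma}{\vb}}=\va^{-1}\then I\gamma\then\vb,\qquad
\sem{\tau t}=\tau\cdot\sem t .
\]
A \emph{model} of a theory $\Theta=(\Sigma,E)$, of either kind, is an
interpretation under which the equations in $E$ hold. Morphisms of mixed PROPs
commute with evaluation, so models form a functor
$\Mod_\Theta:\mPROP\to\mathsf{Set}$.

\begin{prop}\label{prop:rep}
If an SMT or NMT $\Theta$ presents $\cP$, then $\widehat\cP$ represents
$\Mod_\Theta$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}, it suffices to match models in $\cC$, naturally in
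$\cC$, with morphisms from $\cP$ to the corresponding part of $\cC$. For an SMT
this is the universal property of Section~\ref{sec:props}.

Let $\Theta$ be an NMT. Interpret a bijection $w:A\to B$ in $\cP$ as
$\biguplus_{a\in A}\delta_{a\,w(a)}$. By (a) and (b) this is functorial and
(P1)--(P4) hold, so $\cP$ is a nominal PROP. By (d), the equation
\begin{equation}\label{eq:rename}
\bx{\va'}{\gamma}{\vb'}=[\va'|\va]\then\bx{\va}{\gamma}{\vb}\then[\vb|\vb']
\end{equation}
holds in $\cP$ when a single entry of one list is changed. Any two lists of the
same length are joined by a chain of such changes, passing through a list of
fresh names. So~\eqref{eq:rename} holds for all lists.

Every interpretation validates the structural equations: (a) and (b) by
(P1)--(P4), (c) by equivariance and
$\tau\va=\va\then\tau_A$, and (d) because $[\va'|\va]\then\va^{-1}=\va'^{-1}$
and $\vb\then[\vb|\vb']=\vb'$. Hence evaluation in a model $I$ is a morphism
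$\cP\to\cC_{\Nam}$, from which $I$ can be recovered.

Conversely, let $F:\cP\to\cC_{\Nam}$ be a morphism. By~\eqref{eq:rename},
\[
I\gamma=\va\then F(\bx{\va}{\gamma}{\vb})\then\vb^{-1}
\]
does not depend on the lists. Then $F$ agrees with evaluation under $I$ on basic
terms, and so on all terms without transpositions. By (c), every term is
structurally equal to one of these. Thus $F$ is evaluation under $I$, and $I$ is
a model. This correspondence commutes with morphisms $\cC\to\cD$.
\end{proof}

\begin{rem}\label{rem:generic}
Taking $F$ to be the identity of $\cP$ gives a model in which every term
evaluates to its own class. So $\tau t=\tau\cdot t$ in $\nProp(\Theta)$, that
is, the syntactic action is the intended one. Also, a theory proves exactly the
equations that hold in all of its models.
\end{rem}

\subsection{Translating theories}\label{sec:trans}

We recall the translations of~\cite[Sections~6.5 and~6.7]{BK23}. An ordinary
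term $f:n\to m$, with lists $\va,\vb$ of lengths $n,m$, gives a nominal term
$\nom(\va,f,\vb)$:
\begin{align*}
\nom(\va,\gamma,\vb)&=\bx{\va}{\gamma}{\vb},\\
\nom([\,],\id_0,[\,])&=\id_\varnothing,\qquad\nom([a],\id_1,[b])=\delta_{ab},\\
\nom([a,a'],\sigma,[b,b'])&=\delta_{ab'}\uplus\delta_{a'b},\\
\nom(\va,f\then g,\vc)&=\nom(\va,f,\vb)\then\nom(\vb,g,\vc),\\
\nom(\va+\va',f\oplus g,\vb+\vb')&=\nom(\va,f,\vb)\uplus\nom(\va',g,\vb').
\end{align*}
A nominal term $t:A\to B$, with lists $\va,\vb$ of the elements of $A,B$, gives
an ordinary term $\ord(\va,t,\vb)$:
\begin{align*}
\ord(\va,\bx{\va'}{\gamma}{\vb'},\vb)
 &=\langle\va|\va'\rangle\then\gamma\then\langle\vb'|\vb\rangle,\\
\ord(\va,t,\vb)&=\id\qquad\text{if $t$ is $\id_\varnothing$, $\id_a$ or $\delta_{ab}$},\\
\ord(\va,s\then t,\vc)&=\ord(\va,s,\vb)\then\ord(\vb,t,\vc),\\
\ord(\va,s\uplus t,\vb)&=\langle\va|\va_1+\va_2\rangle\then
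 \bigl(\ord(\va_1,s,\vb_1)\oplus\ord(\va_2,t,\vb_2)\bigr)\then
 \langle\vb_1+\vb_2|\vb\rangle,\\
\ord(\va,\tau t,\vb)&=\ord(\tau\va,t,\tau\vb).
\end{align*}
A list that occurs only on the right may be any list of the correct type. A
permutation stands for any term in $\id$ and $\sigma$ that denotes it.

For an SMT $\Theta=(\Sigma,E)$, let $\Nmt(\Theta)$ have signature $\Sigma$ and
the equations $\nom(\va,f,\vb)=\nom(\va,g,\vb)$ for $f=g$ in $E$. For an NMT,
define $\Smt(\Theta)$ in the same way using $\ord$. We include all choices of
lists, although the next lemma shows that one choice per equation gives the same
models.

\begin{lem}\label{lem:trans}
Under every interpretation and for all choices,
\[
\sem{\nom(\va,f,\vb)}=\va^{-1}\then\sem f\then\vb,\qquad
\sem{\ord(\va,t,\vb)}=\va\then\sem t\then\vb^{-1}.
\]
Hence a theory and its translation have the same models.
\end{lem}

\begin{proof}
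We use induction on terms. For generators the claims follow from the definition
of evaluation, and for the other basic terms they are equations between
bijections. In the clauses for $\then$, the middle list cancels against its
inverse. The clause for $\oplus$ follows from (P1) and (P2). For the same
reason, the middle factor in the clause for $\uplus$ has the value
$(\va_1+\va_2)\then\sem{s\uplus t}\then(\vb_1+\vb_2)^{-1}$, and the two outer
permutations replace these lists by $\va$ and $\vb$. Finally, for $t:A\to B$,
\[
\va\then\sem{\tau t}\then\vb^{-1}
=\va\then\tau_A^{-1}\then\sem t\then\tau_B\then\vb^{-1}
=(\tau\va)\then\sem t\then(\tau\vb)^{-1}.
\]
As lists are invertible, an equation holds if and only if its translation does.
\end{proof}

By Remark~\ref{rem:generic}, the translations therefore preserve and reflect
provability, and they are inverse to each other up to provable equality.

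\subsection{Completeness}\label{sec:compl}

\begin{thm}\label{thm:transfer}
\leavevmode
\begin{enumerate}
\item For every SMT $\Theta$ we have
$\nProp(\Nmt\,\Theta)\cong\NOM(\Prop\,\Theta)$. Moreover, $\Theta$ is complete
for a PROP $\cS$ if and only if $\Nmt\,\Theta$ is complete for $\NOM(\cS)$.
\item For every NMT $\Theta$ we have
$\Prop(\Smt\,\Theta)\cong\ORD(\nProp\,\Theta)$. Moreover, $\Theta$ is complete
for a nominal PROP $\cT$ if and only if $\Smt\,\Theta$ is complete for
$\ORD(\cT)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cP$ be presented by $\Theta$ and $\cQ$ by its translation. By
Proposition~\ref{prop:rep} and Lemma~\ref{lem:trans}, $\widehat\cP$ and
$\widehat\cQ$ represent the same functor, so they are isomorphic. Restricting to
name sets in (1), and to ordinals in (2), gives the stated isomorphisms. The
claims about completeness follow because the equivalences $\NOM$ and $\ORD$
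preserve and reflect the relation of being isomorphic.
\end{proof}

\begin{cor}\label{cor:calculi}
Let $K$ be the class of bijections, injections, surjections, functions, partial
functions or relations. If an SMT is complete for the PROP of $K$-maps between
ordinals, then its translation is complete for the nominal PROP of $K$-maps
between name sets, and likewise in the other direction.
\end{cor}

\begin{proof}
These are the two parts of a mixed PROP from Example~\ref{exa:rel}. Apply
Theorems~\ref{thm:equiv} and~\ref{thm:transfer}.
\end{proof}

The six nominal calculi of~\cite{BK23} are obtained by translating complete
ordinary calculi, compiled there from Lafont~\cite{Laf03}. So
Corollary~\ref{cor:calculi} gives their completeness from the same input as
in~\cite[Section~6.6]{BK23}. The translated equations may be tidied freely,
since the proof uses only that the models agree.

\begin{exa}
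The PROP of functions is presented~\cite{Laf03} by $\mu:2\to1$ and $\eta:0\to1$
with
\[
\sigma\then\mu=\mu,\qquad(\mu\oplus\id)\then\mu=(\id\oplus\mu)\then\mu,\qquad
(\id\oplus\eta)\then\mu=\id .
\]
Write $\mu_{abc}$ for $\bx{a,b}{\mu}{c}$ and $\eta_a$ for $\bx{\,}{\eta}{a}$.
Under any interpretation, the equations
\begin{gather*}
\mu_{bac}=\mu_{abc},\qquad
(\mu_{abx}\uplus\id_c)\then\mu_{xcd}=(\id_a\uplus\mu_{bcx})\then\mu_{axd},\\
(\id_a\uplus\eta_x)\then\mu_{axb}=\delta_{ab}
\end{gather*}
are conjugates by lists of the three equations above. The two theories thus have
the same models, and the second is complete for functions between name sets.
\end{exa}

\section{Conclusion}

Ordinary and nominal PROPs are two restrictions of one structure
(Theorem~\ref{thm:equiv}), and a theory and its translation present the two
parts of the same mixed PROP (Theorem~\ref{thm:transfer}). The extension lemma
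uses only one property of names beyond the laws of disjoint union: finitely many
finite sets always have pairwise disjoint copies among the name sets.

Two directions seem worth pursuing. First, the proof should adapt to coloured
PROPs, given infinitely many names of each colour. Second, one could ask whether
the same extension argument accommodates traces, which would connect nominal
PROPs with the tensor systems of~\cite{Kis13}.

\appendix
\section{Comparison with the functors of Balco and Kurz}\label{app:compare}

In~\cite[Sections~6.2 and~6.3]{BK23} the two functors are given by generators
and relations; we call them $\NOM'$ and $\ORD'$. The nominal PROP $\NOM'(\cS)$
is generated by symbols $\bx{\va}{f}{\vb}$, for arrows $f$ of $\cS$, subject to
\begin{align}
\bx{\va}{f\then g}{\vc}&=\bx{\va}{f}{\vb}\then\bx{\vb}{g}{\vc},\tag{N1}\\
\bx{\va+\va'}{f\oplus g}{\vb+\vb'}&=\bx{\va}{f}{\vb}\uplus\bx{\va'}{g}{\vb'},\tag{N2}\\
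\bx{\va}{\id}{\vb}&=[\va|\vb],\tag{N3}\\
\bx{\va}{\langle\vb|\vb'\rangle\then f}{\vc}&=[\va|\vb]\then\bx{\vb'}{f}{\vc},\tag{N4}\\
\bx{\va}{f\then\langle\vb|\vb'\rangle}{\vc}&=\bx{\va}{f}{\vb}\then[\vb'|\vc].\tag{N5}
\end{align}
The PROP $\ORD'(\cT)$ is generated by symbols $\dia{\va}{f}{\vb}$, for arrows
$f$ of $\cT$, subject to
\begin{align}
\dia{\va}{f\then g}{\vc}&=\dia{\va}{f}{\vb}\then\dia{\vb}{g}{\vc},\tag{O1}\\
\dia{\va+\va'}{f\uplus g}{\vb+\vb'}&=\dia{\va}{f}{\vb}\oplus\dia{\va'}{g}{\vb'},\tag{O2}\\
\dia{\va}{\id}{\va}&=\id,\tag{O3}\\
\dia{\va}{[\va'|\vb]\then f}{\vc}&=\langle\va|\va'\rangle\then\dia{\vb}{f}{\vc},\tag{O4}\\
\dia{\va}{f\then[\vb|\vc]}{\vc'}&=\dia{\va}{f}{\vb}\then\langle\vc|\vc'\rangle,\tag{O5}\\
\dia{\va}{f}{\vb}&=\dia{\pi\va}{\pi\cdot f}{\pi\vb}.\tag{O6}
\end{align}
Both functors act on a morphism by applying it inside the brackets.

\begin{prop}
There are natural isomorphisms $\NOM'\cong\NOM$ and $\ORD'\cong\ORD$.
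\end{prop}

\begin{proof}
Let $\cC$ be a mixed PROP. A morphism $\NOM'(\cS)\to\cC_{\Nam}$ is a family of
arrows $h(\va,f,\vb)$ satisfying (N1)--(N5). From (N1) and (N3) we get
$h(\va',f,\vb')=[\va'|\va]\then h(\va,f,\vb)\then[\vb|\vb']$. So
$h(\va,f,\vb)=\va^{-1}\then Ff\then\vb$ for a unique map $F$ from arrows of
$\cS$ to arrows of $\cC_{\Ord}$. For any family of this form, cancelling the
lists turns (N1)--(N5) into
\begin{gather*}
F(f\then g)=Ff\then Fg,\qquad F(f\otimes g)=Ff\otimes Fg,\qquad F\id=\id,\\
F(w\then f)=w\then Ff,\qquad F(f\then w)=Ff\then w\qquad\text{for bijections }w.
\end{gather*}
These say exactly that $F$ is a morphism $\cS\to\cC_{\Ord}$. By
Lemma~\ref{lem:ext}, such morphisms correspond to morphisms
$\NOM(\cS)\to\cC_{\Nam}$. The correspondence is natural in $\cS$ and $\cC$, and
$\cC\mapsto\cC_{\Nam}$ is an equivalence, so the Yoneda lemma gives
$\NOM'\cong\NOM$.

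Now let $h$ be a family in $\cC_{\Ord}$ satisfying (O1)--(O6). The instances
$\va'=\vb$ of (O4) and $\vb=\vc$ of (O5) show that
$h(\va,f,\vb)=\va\then Ff\then\vb^{-1}$ for a unique map $F$ from arrows of
$\cT$ to arrows of $\cC_{\Nam}$. For any family of this form, (O1)--(O5) become
the same five conditions on $F$, and (O6) follows from the last two. We conclude
as before.
\end{proof}

\end{document}
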